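# A short proof that the Poisson boundary of Borbély's manifold is a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaudon, Thalmaier and Ulsamer studied a three-dimensional Cartan–Hadamard manifold on which Brownian motion converges to a single point at infinity. They proved that its Poisson boundary is nevertheless $\mathbb R\times S^1$ with the Lebesgue measure class. We give a short, self-contained proof of this theorem under weaker hypotheses. It rests on an explicit superharmonic function, a monotonicity formula, and the fact that certain planar curves must cross.

## 1. Introduction

### Previous results

On a Cartan–Hadamard manifold of pinched negative curvature, the Dirichlet problem at infinity is solvable (Anderson [2], Sullivan [11]). Ancona [1] and Borbély [7] showed that this can fail without a lower curvature bound. Borbély also showed that his example carries non-constant bounded harmonic functions.

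Arnaudon, Thalmaier and Ulsamer determined all bounded harmonic functions on a slight modification of Borbély's manifold [6, Theorem 5.8]. See [5, 12] for background. Theirs is the only proof I know. It has four main ingredients:

- estimates of the derivatives of the warping function up to third order;
- a time change, after which the coefficients of the diffusion extend in $C^2$ to the terminal time;
- Kunita's theory of stochastic flows, which gives absolute continuity of the exit law;
- Pardoux's time-reversal theorem, which identifies the tail $\sigma$-field, followed by a further argument to pass to the invariant $\sigma$-field.

The later dévissage method of Angst and Tardif [4] handles a coordinate along which the generator has a symmetry. Here that applies to the rotation angle, but not to the other boundary coordinate.

### The theorem

Let $M=\mathbb R\times\mathbb R^2$, with coordinate $s$ on $\mathbb R$ and polar coordinates $(r,\alpha)$ on $\mathbb R^2$. Give $M$ the metric
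$$dr^2+h(r)\,ds^2+g(r,s)\,d\alpha^2,\qquad h=\cosh^2 r .$$
Here $g$ is smooth, positive for $r>0$, and equal to $\sinh^2r$ for $r$ in a fixed neighbourhood of $0$. So the metric is smooth across the axis $\{r=0\}$. Subscripts denote partial derivatives. We assume:

**(H1)** $g_r\ge h'g$. For $r>0$, put $p=g_s/(hg_r)$.

**(H2)** There is a smooth function $a(r)$, vanishing near $0$, such that $0\le p(r,s)\le a(r)$. For each $s_0$ there is an $m$ such that $p(r,s)=a(r)$ whenever $r\ge m$ and $s\ge s_0$.

**(H3)** $\int_0^\infty a=\infty$. On some half-line $[r_*,\infty)$, the function $a$ is positive and nonincreasing, and $ah$ is nondecreasing.

Section 2 checks these conditions for the manifold of [6]. Let $X$ be Brownian motion on $M$, with generator $\frac12\Delta$ and lifetime $\zeta$, and set
$$z=s-\int_0^r a(\rho)\,d\rho .$$

**Theorem.** *Assume (H1)–(H3). For every starting point $x\in M$:*

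**(i)** *$\mathbb E_x\zeta\le 2/h(r(x))$. Almost surely, as $t\uparrow\zeta$, both $r(X_t)$ and $s(X_t)$ tend to $+\infty$, and the limits*
$$Z=\lim z(X_t)\in\mathbb R,\qquad A=\lim\alpha(X_t)\in S^1$$
*exist.*

**(ii)** *The law of $(Z,A)$ under $\mathbb P_x$ has a Lebesgue density $K(x,\cdot,\cdot)$, which is strictly positive almost everywhere.*

**(iii)** *The map*
$$Pf(x)=\mathbb E_x f(Z,A)=\int_{\mathbb R\times S^1}K(x,z,\alpha)f(z,\alpha)\,dz\,d\alpha$$
*is an isometric bijection from $L^\infty(\mathbb R\times S^1)$ onto the space of bounded harmonic functions on $M$. The preimage $f$ of $u$ is determined by $f(Z,A)=\lim_{t\uparrow\zeta}u(X_t)$ a.s. Up to null sets, the shift-invariant $\sigma$-field of $X$ is $\sigma(Z,A)$.*

This contains the main result of [6], Theorem 5.8, together with Theorems 4.2 and 5.7 there. Their Theorem 3.2 also follows; see the remark in Section 3.

### What is new

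The proof uses none of the four ingredients listed above and no lemma of [6]. The main new step is in Section 4. Far out, $z$ is one of a pair of orthogonal coordinates $(y,z)$ in which $g$ depends on $y$ alone. This gives a monotone quantity without any upper estimate on $g$ or its derivatives. One inequality then yields both the existence and the positivity of $K$.

The theorem also needs no decay rate for $a$. In [6, §2.4], the constant pieces of Borbély's profile $p_0=2a$ are replaced by pieces $c_n/r$, and the bound $p_0\le 1/r$ is used in [6, Proposition 5.5]. Our proof covers either choice.

Several ideas are borrowed. The limits $Z$ and $A$ come from [6], which builds on [7]. Integrating a subsolution over cross-sections is Carleman's classical method. Trading a coefficient for a drift term is familiar from the theory of elliptic measure; compare Kenig and Pipher [10]. The crossing idea in Section 5 is that of Hutchcroft and Peres [9, Theorem 1.3], who adapted an argument of [3]. Their theorem concerns planar Markov chains, so I prove the version needed here in full.

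### Standard facts

We use two textbook facts about Brownian motion on a connected Riemannian manifold (see [8] for background).

**(F1)** For smooth $\phi$ and $t<\zeta$,
$$\phi(X_t)=\phi(X_0)+N_t+\tfrac12\int_0^t\Delta\phi(X_\tau)\,d\tau,\qquad \langle N\rangle_t=\int_0^t|\nabla\phi|^2(X_\tau)\,d\tau .$$
The local martingale $N$ converges a.s. on $\{\langle N\rangle_\zeta<\infty\}$. On $\{\zeta<\infty\}$ the path leaves every compact set.

**(F2)** Bounded harmonic functions $u$ correspond to bounded shift-invariant random variables $F$, through $u(x)=\mathbb E_xF$ and $F=\lim_{t\uparrow\zeta}u(X_t)$ a.s. By the strong maximum principle, an invariant event that is null for one starting point is null for all.

## 2. The manifold of [6] satisfies the hypotheses

The construction in [6, §2.4] chooses smooth functions $p_0,\xi,\ell,g_0$ with the following properties, among others.

- $p_0$ vanishes on $[0,2]$ and is positive and nonincreasing on $[3,\infty)$. The product $p_0h$ is nondecreasing, and $\int_0^\infty p_0=\infty$.
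- $\xi$ is nondecreasing, equal to $0$ on $(-\infty,0]$, and equal to $\frac12$ on $[4,\infty)$.
- $\ell$ is nondecreasing, $\ell(r)\to\infty$, and $\ell'p_0h\le\frac14$.
- $g_0=\sinh^2r$ near $0$, and $g_0'\ge h'g_0$.

One sets $p(r,s)=\xi(s+\ell(r))\,p_0(r)$ and defines $g$ by
$$g_s=ph\,g_r,\qquad g(r,s)=g_0(r)\quad\text{where } s+\ell(r)<0 .$$
Borbély's construction makes the curvature bounded above by a negative constant, but the proof of the theorem does not use this.

Conditions (H2) and (H3) hold by inspection, with $a=p_0/2$ and $r_*=3$.

Condition (H1) is one of the requirements of the construction, and it can also be checked directly. Follow the characteristic $dr/ds=-ph$ from a point $(r,s)$, $r>0$, in the direction of decreasing $s$. Along it $r$ does not decrease, and $\ell(r)$ grows at rate at most $\frac18$. Since $\ell\to\infty$, the curve does not blow up. It therefore reaches a point $(\bar r,\bar s)$ with $\bar r\ge r$ and $\bar s+\ell(\bar r)<0$. Along the curve, $\beta=g_r/g$ satisfies $d\beta/ds=(ph)_r\,\beta$, and $(ph)_r\ge0$. Hence
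$$\beta(r,s)\ge\beta(\bar r,\bar s)=g_0'(\bar r)/g_0(\bar r)\ge h'(\bar r)\ge h'(r).$$

Finally, [6] uses the coordinate $s-\int_0^rq$, where $q$ is smooth and $q=a-40/h$ for large $r$. The limit $Z_\zeta$ of [6] is therefore our $Z$ plus the finite constant $\int_0^\infty(a-q)$. This translation does not affect the theorem.

From now on we use only (H1)–(H3). Note that (H3) gives
$$-2\tanh r\le a'/a\le0\qquad(r\ge r_*).\tag{1}$$
In particular, $a$ and $a'$ are bounded on $[0,\infty)$.

## 3. Convergence: proof of (i)

For a function $\phi(r,s)$,
$$\Delta\phi=\phi_{rr}+\tanh r\,\phi_r+h^{-1}\phi_{ss}+b\,(\phi_r+p\,\phi_s),\qquad b=\frac{g_r}{2g}\ge\sinh r\cosh r .$$
Put $\eta=1/h$. The functions $\eta$, $s$ and $z$ are smooth on $M$. Using $\eta'=-2\eta\tanh r$ and $\tanh^2r=1-\eta$, we find
$$\Delta\eta=2\eta-4\eta^2+b\eta'\le 2\eta-4\eta^2-2(1-\eta)=-1-(1-2\eta)^2\le-1.\tag{2}$$
Also
$$\Delta s=bp\ge0,\qquad \Delta z=-a'-a\tanh r-b\,(a-p).\tag{3}$$
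Thus $\Delta z$ is bounded above on $M$, and bounded on the set $\{p=a\}$. Both $|\nabla s|^2=\eta$ and $|\nabla z|^2=a^2+\eta$ are bounded.

By (2), $\eta(X_t)+t/2$ is a nonnegative local supermartingale on $[0,\zeta)$. Optional stopping gives
$$\mathbb E_x\zeta\le2\eta(x),\qquad \mathbb P_x\big(X\text{ hits }\{r\le m\}\big)\le h(m)\,\eta(x).\tag{4}$$
Moreover $\eta(X_t)$ converges, so $r(X_t)$ has a limit in $[0,\infty]$.

Since $\zeta<\infty$, (F1) and (3) show that, almost surely, $s(X_t)$ is bounded below and $z(X_t)$ is bounded above. If $r(X_t)$ stayed bounded, then $s=z+\int_0^ra$ would also be bounded above along the path. The path would stay in a compact set, which is impossible. So $r(X_t)\to\infty$.

By (H2), the path eventually stays in $\{p=a\}$. Hence $\Delta z$ is bounded along it, and $z(X_t)$ converges by (F1). Then $s(X_t)\to+\infty$, because $\int_0^\infty a=\infty$.

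For $\phi=\cos\alpha$ or $\sin\alpha$, both $|\nabla\phi|^2$ and $|\Delta\phi|$ are at most $1/g$. This is bounded on $\{r\ge1\}$, because $g$ increases in $r$. Applying (F1) to these two functions, cut off near the axis, shows that $\alpha(X_t)$ converges. This proves (i). ∎

The same estimates control a path that starts far out.

**Lemma 1.** *Fix $z_0\in\mathbb R$ and $\delta>0$. Then $\mathbb P_x(|Z-z_0|>\delta)\to0$ as $r(x)\to\infty$ with $z(x)=z_0$.*

*Proof.* Since $s\ge z$, (H2) provides an $m$ such that $p=a$ on $U=\{r>m,\ |z-z_0|<\delta\}$. Let $\tau\le\zeta$ be the exit time from $U$. By (F1) and Doob's inequality,
$$\mathbb E_x\sup_{t<\tau}|z(X_t)-z_0|\le C\big(\mathbb E_x\zeta+\sqrt{\mathbb E_x\zeta}\,\big),$$
with $C$ independent of $x$. If $|Z-z_0|>\delta$, then either this supremum is at least $\delta$, or the path hits $\{r\le m\}$. Both probabilities tend to $0$ by (4). ∎

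**Remark.** Let $o$ be the point $r=s=0$, and suppose $M$ is Cartan–Hadamard, as in [6]. Each plane containing the axis is the fixed set of a reflection, so it is a totally geodesic copy of $\mathbb H^2$. For $s>0$, the angle $\theta$ at $o$ between the positive axis and the geodesic to $(r,s,\alpha)$ therefore satisfies $\tan\theta=\tanh r/\sinh s$. By (i), Brownian motion converges in the cone topology to the positive end of the axis. By (F2), every harmonic function that extends continuously to the sphere at infinity is constant. So the Dirichlet problem at infinity is not solvable.

## 4. A monotonicity formula: proof of (ii)

For a Borel set $E\subset\mathbb R$, let $|E|$ be its Lebesgue measure and let
$$u_E(x)=\mathbb P_x(Z\in E).$$
This function is harmonic and independent of $\alpha$. We shall prove that
$$u_E\equiv0\iff|E|=0.\tag{5}$$
It suffices to treat $E\subset J=[-n,n]$ for each integer $n\ge1$. Fix $n$ and put $I=[-n-1,n+1]$.

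**Step 1: orthogonal coordinates.** On $\{r>r_*\}$ define
$$y=s+\int_{r_*}^r\frac{d\rho}{a(\rho)h(\rho)},\qquad \kappa=a\cosh r .$$
The difference $y-z$ is a function of $r$ alone. It has positive derivative $a+1/(ah)$ and tends to infinity with $r$. So $(y,z)$ can replace $(r,s)$ as coordinates, and for bounded $z$ we have $y\to\infty$ if and only if $r\to\infty$. Directly from the definitions,
$$\langle\nabla y,\nabla z\rangle=-\frac a{ah}+\frac1h=0,\qquad |\nabla z|^2=a^2+\frac1h=\kappa^2|\nabla y|^2 .$$

Since $s\ge z$, we can choose $y_0$ so large that $r>r_*$, $p=a$ and $\eta\le\frac14$ on the half-strip
$$Q=\{(y,z):y\ge y_0,\ z\in I\}.$$
The lines $y=\text{const}$ are tangent to $\partial_s-ah\,\partial_r$, and this vector field annihilates $g$ on $Q$. Hence $\sqrt g=w(y)$ on $Q$, for a smooth positive function $w$ of $y$ alone. With $\lambda=1/|\nabla y|$, the metric there is
$$\lambda^2dy^2+\lambda^2\kappa^{-2}dz^2+w(y)^2d\alpha^2 ,$$
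and its volume density is $\lambda^2w/\kappa$.

Consider the operator
$$\Delta_\kappa\phi=\kappa^{-1}\operatorname{div}(\kappa\nabla\phi)=\Delta\phi+\langle\nabla\log\kappa,\nabla\phi\rangle .$$
For $\phi=\phi(y,z)$, the coordinate formula for the divergence gives
$$\lambda^2w\,\Delta_\kappa\phi=(w\phi_y)_y+(w\kappa^2\phi_z)_z\qquad\text{on }Q.\tag{6}$$
The weight $\kappa$ was chosen so that the coefficient in the first term on the right does not depend on $z$.

**Step 2: a subsolution.** By (1), $|\nabla\log\kappa|=|a'/a+\tanh r|\le1$. Let $u$ be harmonic with $0\le u\le1$. Using (2), on $Q$ we have
$$\Delta_\kappa(u^2)\ge2|\nabla u|^2-2|\nabla u|\ge-\tfrac12,\qquad \Delta_\kappa\eta\le-1+2\eta\le-\tfrac12 .$$
Therefore
$$\Delta_\kappa(u^2-\eta)\ge0\qquad\text{on }Q.\tag{7}$$

By Lemma 1, $u_J\to0$ along the two infinite sides of $Q$. In particular $u_J\not\equiv1$, so $u_J<1$ everywhere by the strong maximum principle. These two facts give
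$$c:=\sup_{\partial Q}u_J^2<1 .$$
For Borel $E\subset J$, define
$$\phi_E=\left(\frac{(u_E^2-\eta-c)_+}{1-c}\right)^3 .$$
Then $0\le\phi_E\le1$. Since $u_E\le u_J$ and $\eta>0$, the function $\phi_E$ vanishes in a neighbourhood of $\partial Q$. It is a convex nondecreasing $C^2$ function of $u_E^2-\eta$, so (7) gives $\Delta_\kappa\phi_E\ge0$ on $Q$.

**Step 3: monotonicity.** Put $G_E(y)=\int_I\phi_E(y,z)\,dz$. Integrating (6) over $z\in I$ gives
$$(wG_E')'\ge0 .$$
Since $G_E'(y_0)=0$, the function $G_E$ is nondecreasing. We claim that
$$G_E(y)\le|E|\qquad\text{for all }y\ge y_0\text{ and all Borel }E\subset J.\tag{8}$$

First let $E$ be compact. For each $z\notin E$, Lemma 1 gives $u_E(y,z)\to0$, and so $\phi_E(y,z)\to0$, as $y\to\infty$. As $\phi_E\le1$, it follows that $\limsup_{y\to\infty}G_E(y)\le|E|$. Monotonicity now gives (8).

For general $E$, choose increasing compact sets $E_i\subset E$ with $\mathbb P_o(Z\in E\setminus\bigcup_i E_i)=0$. By (F2), $u_{E_i}\uparrow u_E$ everywhere. Thus (8) passes to the limit.

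**Step 4: proof of (5).** Suppose $|E|=0$. By (8) and continuity, $\phi_E=0$ on $Q$; that is, $u_E^2\le c+\eta$ there. Almost surely on the event $\{Z\in E\}$, the $(y,z)$-coordinates of the path eventually lie in $Q$, $\eta(X_t)\to0$, and $u_E(X_t)\to1$ by (F2). Since $c<1$, this event is null. So $u_E\equiv0$.

Conversely, suppose $u_E\equiv0$. Then $u_{J\setminus E}=u_J$. By Lemma 1, $\phi_{J\setminus E}(y,z)\to1$ as $y\to\infty$ whenever $|z|<n$. Fatou's lemma and (8) give $|J|\le|J\setminus E|$. So $|E|=0$, and (5) is proved.

Rotations about the axis are isometries fixing $o$. So under $\mathbb P_o$, the angle $A$ is uniform and independent of $Z$. By (5), the law of $(Z,A)$ under $\mathbb P_o$ has the same null sets as Lebesgue measure. By (F2), the same holds under every $\mathbb P_x$. This proves (ii). ∎

## 5. Crossing paths: proof of (iii)

We use one standard consequence of the Jordan curve theorem: two continuous curves in a closed rectangle must meet if their four endpoints alternate around its boundary.

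**Lemma 2.** *Let $v:M\to\mathbb C$ be bounded, continuous and independent of $\alpha$. Suppose that $V=\lim_{t\uparrow\zeta}v(X_t)$ exists $\mathbb P_o$-a.s. Then $V=f(Z)$ $\mathbb P_o$-a.s. for some bounded Borel function $f$.*

*Proof.* Sample $Z$, and then sample two paths $X,X'$ independently from the conditional law $\mathbb P_o(\,\cdot\mid Z)$. Each path has law $\mathbb P_o$, and both have the same limit $Z$. Let $V,V'$ be the limits of $v$ along them. Since
$$\mathbb E|V-V'|^2=2\,\mathbb E\big|V-\mathbb E[V\mid Z]\big|^2,$$
it suffices to prove that $V=V'$ a.s.

For a path $\gamma$, put
$$D_m(\gamma)=\operatorname{diam}\{v(\gamma_t):r(\gamma_t)\ge m\}.$$
Let $T_m$ be the first time $X$ reaches $\{r=m\}$. As $m\to\infty$ we have $T_m\uparrow\zeta$, so $D_m(X)\to0$ a.s.

Fix integers $k\ge3$ and $n>m\ge1$. Let $X^1=X$. Let $X^2,\dots,X^k$ follow $X$ until $T_n$, and then continue as Brownian motions from $X_{T_n}$ using fresh independent randomness. By the strong Markov property, each $X^i$ has law $\mathbb P_o$. Given the common initial segment, their limits $Z^1=Z,Z^2,\dots,Z^k$ are independent and identically distributed. Their conditional law has no atoms, by (ii).

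Consider the following two conditions.

- **(a)** $Z^i<Z<Z^j$ for some $i,j$. By symmetry, this fails with probability $2/k$.
- **(b)** None of $X^1,\dots,X^k$ visits $\{r\le m\}$ after $T_n$. By (4), this fails with probability at most $k\,h(m)/h(n)$.

Suppose both hold. Project the paths to the $(r,z)$-plane and add their endpoints at $r=\infty$. The parts of $X^i$ and $X^j$ after $T_n$ together form a curve from $(\infty,Z^i)$ to $(\infty,Z^j)$. The part of $X'$ after its last visit to $\{r=m\}$ is a curve from the line $r=m$ to $(\infty,Z)$.

Both curves lie in some closed rectangle $[m,\infty]\times[-N,N]$, and their endpoints alternate around its boundary. So they meet. The meeting point has $r<\infty$, since $Z\ne Z^i,Z^j$.

Let $v_*$ be the value of $v$ at the meeting point. Then
$$|V-V'|\le|V-v(X_{T_n})|+|v(X_{T_n})-v_*|+|v_*-V'|\le2\max_{l\le k}D_m(X^l)+D_m(X').$$
Consequently, for every $\varepsilon>0$,
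$$\mathbb P(|V-V'|>3\varepsilon)\le\frac2k+k\,\frac{h(m)}{h(n)}+(k+1)\,\mathbb P_o\big(D_m(X)>\varepsilon\big).$$
Let $n\to\infty$, then $m\to\infty$, and then $k\to\infty$. ∎

**Proof of (iii).** We allow complex-valued functions; the real case follows by taking real parts. By (ii) and (F2), $P$ is well defined on $L^\infty(\mathbb R\times S^1)$, the function $Pf$ is harmonic, and $Pf(X_t)\to f(Z,A)$ a.s. Clearly $\|Pf\|_\infty\le\|f\|_\infty$. The convergence, together with $K>0$ a.e., gives the reverse inequality. So $P$ is an isometry.

To show that $P$ is onto, let $u$ be bounded and harmonic. Since rotations are isometries, each Fourier mode
$$u_j(r,s,\alpha)=\frac1{2\pi}\int_0^{2\pi}u(r,s,\alpha+\theta)\,e^{-ij\theta}\,d\theta=v_j(r,s)\,e^{ij\alpha}$$
is bounded and harmonic, and $v_j$ is bounded and continuous. Both $u_j(X_t)$ and $\alpha(X_t)$ converge, so $v_j(X_t)$ converges. By Lemma 2,
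$$\lim_{t\uparrow\zeta}u_j(X_t)=f_j(Z)\,e^{ijA}\qquad\mathbb P_o\text{-a.s.}$$
for a bounded Borel function $f_j$. By (F2), this holds under every $\mathbb P_x$, and $u_j$ lies in the range of $P$.

The Fejér means $\sum_{|j|<N}(1-|j|/N)\,u_j$ therefore have the form $PF_N$. They converge pointwise to $u$ and are bounded by $\|u\|_\infty$. As $P$ is an isometry, $\|F_N\|_\infty\le\|u\|_\infty$. So a subsequence of $(F_N)$ converges weak-$*$ to some $f\in L^\infty(\mathbb R\times S^1)$. Since $K(x,\cdot,\cdot)\in L^1$, we get $u(x)=Pf(x)$ for every $x$.

Finally, by (F2), every bounded invariant random variable is a.s. of the form $\lim u(X_t)=f(Z,A)$. This completes the proof of the theorem. ∎
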